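\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\fch}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{American options in a multidimensional exponential L\'evy model:
a short proof of regularity and of the exercise premium formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Klimsiak and Rozkosz on American
options with convex payoff in a multidimensional exponential L\'evy
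model. The theorem says that the value function lies in a weighted
Sobolev space and is the unique solution of a semilinear
integro-differential equation, whose nonlinear term gives the early
exercise premium. In our proof, Jensen's inequality bounds the penalty
term of the classical penalization scheme, and one energy inequality
yields both regularity and uniqueness. We need no reflected backward
equations, local times or It\^o formula for convex functions. Several of
the original assumptions turn out to be superfluous.
\end{abstract}

\section{Introduction}

We study American options on $d\ge1$ assets whose prices, under a
risk-neutral measure $P$, are
\begin{equation}
\label{model}
X^{s,x,i}_t=x_ie^{(r-\delta_i)(t-s)+\xi^i_t-\xi^i_s},\quad
t\in[s,T],\quad i=1,\dots,d.
\end{equation}
The constants $r\ge0$ and $\delta_i\ge0$ are the interest and dividend
rates, and $\xi$ is a L\'evy process with nondegenerate Gaussian part.
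An American option with payoff $\psi\ge0$ and maturity $T$ is worth
\begin{equation}
\label{value}
u(s,x)=\sup_{\tau\in\TT_{s,T}}Ee^{-r(\tau-s)}\psi(X^{s,x}_\tau),
\end{equation}
where $\TT_{s,T}$ is the set of stopping times with values in $[s,T]$.
The choice $\tau=T$ gives the European price $u^E(s,x)$. Two basic
questions are how regular $u$ is and how to express the premium $u-u^E$.

For several assets without jumps, these questions were studied by
Jaillet, Lamberton and Lapeyre (1990), Broadie and Detemple (1997), and
Klimsiak and Rozkosz (2016). For the put on one asset with jumps, see
Pham (1997) and Lamberton and Mikou (2008, 2013). Bayraktar and Xing
(2012) used penalization to prove local Sobolev regularity for
one-dimensional jump diffusions and bounded semiconvex payoffs. For the
model (\ref{model}) and convex $\psi$ of polynomial growth, both
questions were answered by Klimsiak and Rozkosz (2018, theorem 5.3); we
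refer to that paper as KR. They showed that $u$ belongs to a weighted
Sobolev space $W^{1,2}_\varrho$ and is the unique variational solution of
\[
\partial_tu+Lu=ru-\Phi_u,\quad u(T)=\psi,\quad u\ge\psi.
\]
Here $L$ is the generator of the price process, and $\Phi_u$ is an
explicit nonlocal term, which is also the rate at which the premium
accrues.

The main difficulty is to show that $ru-\partial_tu-Lu$, a priori a
measure, is a square integrable function. The proof in KR, which is the
only one we know in this generality, starts from a reflected backward
stochastic differential equation (BSDE). Continuity of $u$ comes from
stability estimates for that equation. The reflecting process is then
estimated by the Meyer--Tanaka formula and a study of the increasing
part of $\psi(X)$, and is converted into a measure. Finally, the linear
Cauchy problem is treated by combining variational existence theory,
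regularity for local parabolic equations, a perturbation argument and a
Feynman--Kac theorem.

In the present paper we prove the whole theorem (Theorem \ref{main})
without these tools. We do not look for the sharp bound on the measure at
the outset, because a crude one is enough. By Jensen's inequality,
postponing exercise by a time $t$ costs at most $O(t)$. This bounds the
penalty term in the penalized problem, and shows in one step that $u$ is
continuous and that $u-u^E$ is the potential of a function of controlled
growth (Section \ref{sec3}). An energy inequality, applied to the
derivatives of $u$ and to the difference of two solutions, gives
regularity and uniqueness (Sections \ref{sec4} and \ref{sec5}). The sharp
bound comes last, from the fact that a convex function lies above its
tangent planes.

The ingredients are classical, and our contribution is the shorter route
through them. The penalty method is developed in Bensoussan and Lions
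(1982); for the probabilistic form used here, including the change of the
discount rate, see Stettner and Zabczyk (1981) and Palczewski and
Stettner (2011). Closest to our Section \ref{sec3} is the work of Bolli
and Ferrari (2026) on diffusions in Hilbert spaces. They solve the
penalized equation in weighted supremum norms, derive regularity from a
uniform bound on the penalty term, and verify that bound for several
classes of obstacles, one of them defined by a concavity condition.
First-order convergence of the penalty method for convex payoffs on one
asset is shown in Howison, Reisinger and Witte (2013). A general absolute
continuity theorem for the compensator of a Snell envelope, which we do
not need, is due to Jacka and Norgilas (2019). The weighted G\aa rding
inequality of Section \ref{sec4} appears in Matache, von Petersdorff and
Schwab (2004) and in KR; we derive it from the carr\'e du champ identity.
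The use of approximate derivatives on the exercise region is taken from
Klimsiak and Rozkosz (2016) and KR. No result of these papers is assumed
below.

\section{Exponential L\'evy model}
\label{sec2}

Products and exponentials of vectors are taken coordinatewise. For
$\iota\in\{-1,1\}^d$, let $D_\iota=\{\iota e^z:z\in\BR^d\}$ be the
corresponding open orthant, and let $D=\bigcup_\iota D_\iota$. Let
$(a,\nu,\gamma)$ be the generating triplet of $\xi$ for the truncation
$\fch_{\{|y|\le1\}}$. Throughout the paper we assume the following, for
some $\beta>p\ge0$.
\begin{enumerate}
\item[(A1)] $\det a>0$, and $Ee^{\xi^i_t}=1$ for $t\ge0$, $i=1,\dots,d$.
\item[(A2)] $\int_{\{|y|>1\}}e^{2\beta|y|}\,\nu(dy)<\infty$.
\item[(A3)] $0\le\psi(x)\le C(1+|x|^p)$, and $\psi$ is convex on each
$D_\iota$.
\end{enumerate}
The letter $C$ denotes constants that may change from line to line. The
second part of (A1) is the usual martingale condition. In terms of the
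triplet, it says that
\begin{equation}
\label{drift}
\gamma_i+\frac12a_{ii}
+\int_{\BR^d}(e^{y_i}-1-y_i\fch_{\{|y|\le1\}})\,\nu(dy)=0,
\end{equation}
the integral being convergent. Stopping times and martingales refer to
the usual augmentation $(\FF^s_t)_{t\ge s}$ of the filtration generated
by $(\xi_t-\xi_s)_{t\ge s}$. The generator of the price process is
$L=L_{BS}+L_I$, where
\begin{align*}
L_{BS}v(x)&=\frac12\sum_{i,j}a_{ij}x_ix_j\partial^2_{x_ix_j}v(x)
+\sum_i(r-\delta_i)x_i\partial_{x_i}v(x),\\
L_Iv(x)&=\int_{\BR^d}\big(v(xe^y)-v(x)-(xe^y-x)\cdot\nabla v(x)\big)\,\nu(dy).
\end{align*}

Prices never leave the orthant in which they start. We therefore fix
$\iota$ and use logarithmic coordinates, writing
$\tilde v(z)=v(\iota e^z)$ for a function $v$ on $D_\iota$, and likewise
for functions that also depend on time. Put
\[
f=\tilde\psi,\quad b=(r-\delta_i)_{i\le d},\quad Z_t=bt+\xi_t,\quad
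Z^{s,z}_t=z+Z_t-Z_s,
\]
so that $X^{s,x}=\iota e^{Z^{s,z}}$ for $x=\iota e^z$. By (\ref{drift}),
the operator $L-r$ becomes
\begin{align*}
A\varphi&=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j\varphi
+(b+\gamma)\cdot\nabla\varphi-r\varphi\\
&\quad+\int_{\BR^d}\big(\varphi(\cdot+y)-\varphi
-\fch_{\{|y|\le1\}}\,y\cdot\nabla\varphi\big)\,\nu(dy).
\end{align*}
We also set
\[
P_t\varphi(z)=e^{-rt}E\varphi(z+Z_t),\qquad w(z)=e^{p|z|}.
\]

We need two facts about $Z$. First, $Z_t$ has a density for $t>0$,
because its law has a nondegenerate Gaussian convolution factor. Second,
(A2) implies $E\sup_{t\le T}e^{2\beta|Z_t|}<\infty$ (Sato (1999, theorems
25.3 and 25.18)). Since $w(z+y)\le w(z)w(y)$, there is a constant $m$
such that
\begin{equation}
\label{moment}
E\sup_{t\le T}w(z+Z_t)\le m\,w(z),\quad z\in\BR^d.
\end{equation}

\section{Optimal stopping problem and penalization}
\label{sec3}

The following lemma is all that we use about the payoff until Section
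\ref{sec5}.

\begin{lemma}
\label{jensen}
The function $f$ is locally Lipschitz, $f+|\nabla f|\le Cw$ a.e., and
\begin{equation}
\label{wait}
P_tf\ge f-Ctw,\quad t\in[0,T].
\end{equation}
\end{lemma}
\begin{proof}
A convex function on $D_\iota$ is locally Lipschitz. Let $\psi$ be
differentiable at $x=\iota e^z$. On $[1/2,3/2]$, the convex function
$\theta\mapsto\psi(x_1,\dots,\theta x_i,\dots,x_d)$ takes values in
$[0,Cw(z)]$. Its derivative at $\theta=1$, which is $\partial_if(z)$,
therefore has modulus at most $2Cw(z)$. Next, $Ee^{Z_t}=e^{bt}$ by (A1),
so Jensen's inequality and the bounds just proved give
\[
P_tf(z)=e^{-rt}E\psi(\iota e^{z+Z_t})\ge e^{-rt}f(z+bt)\ge f(z)-Ctw(z).
\qedhere
\]
\end{proof}

For a Borel function $g$ on $[0,T]\times\BR^d$ with $|g|\le Cw$, define
\[
Ug(s,\cdot)=P_{T-s}f+\int_s^TP_{t-s}g(t,\cdot)\,dt.
\]
By (\ref{moment}), $|Ug|\le Cw$. If $g$ is continuous, then so is $Ug$,
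by dominated convergence and because $Z$ is a.s. continuous at each fixed
time.

\begin{lemma}
\label{mart}
Suppose that $v=Ug$ is continuous. Then, for all $(s,z)$ and
$\lambda\in\BR$,
\[
N^\lambda_t=e^{-(r+\lambda)(t-s)}v(t,Z^{s,z}_t)
+\int_s^te^{-(r+\lambda)(\theta-s)}(g+\lambda v)(\theta,Z^{s,z}_\theta)\,d\theta
\]
is a c\`adl\`ag martingale on $[s,T]$.
\end{lemma}
\begin{proof}
The Markov property gives $N^0_t=E(N^0_T|\FF^s_t)$. Integration by parts
gives $dN^\lambda_t=e^{-\lambda(t-s)}\,dN^0_t$, and
$\sup_t|N^\lambda_t|$ is integrable by (\ref{moment}).
\end{proof}

\begin{proposition}
\label{potential}
The function $\tilde u$ is continuous on $[0,T]\times\BR^d$, and
$\tilde u=Ug$ for some Borel function $g$ such that
$0\le g\le Cw\fch_{\{\tilde u=f\}}$.
\end{proposition}
\begin{proof}
For $n\ge1$, consider the penalized equation
\[
u_n=Ug_n,\qquad g_n=n(f-u_n)^+.
\]
It has a solution in the Banach space of continuous functions $v$ with
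finite norm $\sup_{s,z}e^{-2nm(T-s)}|v(s,z)|/w(z)$, because by
(\ref{moment}) the map $v\mapsto U(n(f-v)^+)$ is a contraction of this
space with constant $1/2$.

Apply Lemma \ref{mart} to $u_n$ with $\lambda=n$. Since
$g_n+nu_n\ge nf$, the equality $u_n(s,z)=EN^n_T$ and (\ref{wait}) yield
\begin{align}
\label{key}
u_n(s,\cdot)&\ge e^{-n(T-s)}P_{T-s}f+\int_0^{T-s}ne^{-nt}P_tf\,dt\\
&=\int_0^\infty ne^{-nt}P_{t\wedge(T-s)}f\,dt\ \ge\ f-\frac Cn\,w.\nonumber
\end{align}
Thus $0\le g_n\le Cw$, with $C$ independent of $n$.

Now take $\lambda=0$. For every $\tau\in\TT_{s,T}$, optional stopping,
(\ref{key}) and (\ref{moment}) give
\[
u_n(s,z)=EN^0_\tau\ge Ee^{-r(\tau-s)}f(Z^{s,z}_\tau)-\frac{Cm}n\,w(z).
\]
Let $\sigma$ be the first time $t\ge s$ at which
$u_n(t,Z^{s,z}_t)\le f(Z^{s,z}_t)$. Then $\sigma\le T$, the inequality
holds at $\sigma$ by right continuity, and $g_n(t,Z^{s,z}_t)=0$ for
$t<\sigma$. Hence
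$u_n(s,z)=EN^0_\sigma\le Ee^{-r(\sigma-s)}f(Z^{s,z}_\sigma)$. Together
these bounds show that
\[
0\le\tilde u-u_n\le\frac Cn\,w.
\]
In particular, $\tilde u$ is continuous.

Along a subsequence, $g_n/w$ converges weakly${}^*$ in
$L^\infty((0,T)\times\BR^d)$; call the limit $g/w$. At each point of
$\{\tilde u>f\}$ we have $g_n=0$ for large $n$, so $g=0$ a.e. on this
set. As $\tilde u\ge f$, some version of $g$ satisfies the stated bounds.
For fixed $(s,z)$, the integral $\int_s^TP_{t-s}g_n(t,\cdot)(z)\,dt$ is
the pairing of $g_n/w$ with a fixed $L^1$ function, by (\ref{moment}) and
the existence of densities. Therefore
$\tilde u(s,z)=\lim Ug_n(s,z)=Ug(s,z)$.
\end{proof}

\section{Cauchy problem}
\label{sec4}

\subsection{Weighted spaces and the energy inequality}

We use the spaces of KR. Let $\rho(z)=e^{-\beta|z|}$. For $k=0,1,2$, let
$\tilde H^k_\rho$ be the space of functions whose weak derivatives of
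order at most $k$ lie in $L^2_\rho=L^2(\BR^d;\rho^2\,dz)$, and let
$\|\cdot\|_k$ be its Hilbert norm. The space $C_c^\infty(\BR^d)$ is dense
in it. We write $\langle\cdot,\cdot\rangle$ for the inner product of
$L^2_\rho$ and for its extension to the pairing of $\tilde H^1_\rho$ with
the dual space $\tilde H^{-1}_\rho$. Set
\begin{align*}
\tilde\WW^{0,1}_\rho&=\{v\in L^2(0,T;\tilde H^1_\rho):
\partial_tv\in L^2(0,T;\tilde H^{-1}_\rho)\},\\
\tilde W^{1,2}_\rho&=\{v\in L^2(0,T;\tilde H^2_\rho):
\partial_tv\in L^2(0,T;L^2_\rho)\}.
\end{align*}
Every $v\in\tilde\WW^{0,1}_\rho$ belongs to $C([0,T];L^2_\rho)$, and
$\|v(t)\|_0^2$ is absolutely continuous with derivative
$2\langle\partial_tv,v\rangle$ (Zeidler (1990, proposition 23.23)). Note
that $w\in L^2_\rho$, because $\beta>p$.

A function $v$ on $D$, or on $[0,T]\times D$, belongs to $L^2_\varrho$,
$H^k_\varrho$, $\WW^{0,1}_\varrho$ or $W^{1,2}_\varrho$ if $\tilde v$
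belongs to the corresponding space above for each $\iota$. In the price
variables this amounts to using the weight
$\varrho(x)=\rho(z)|x_1\cdots x_d|^{-1/2}$, where $x=\iota e^z$, and the
derivatives $x_i\partial_{x_i}$ and $x_ix_j\partial^2_{x_ix_j}$.

\begin{lemma}
\label{energy}
The operator $A$ is bounded from $\tilde H^2_\rho$ to $L^2_\rho$ and
extends to a bounded operator from $\tilde H^1_\rho$ to
$\tilde H^{-1}_\rho$. There are $c,\kappa>0$ such that, if
$v\in\tilde\WW^{0,1}_\rho$ and $\partial_tv+Av=-h$, then
\begin{equation}
\label{en}
c\int_0^Te^{\kappa t}\|v\|_1^2\,dt\le e^{\kappa T}\|v(T)\|_0^2
+2\int_0^Te^{\kappa t}\langle h,v\rangle\,dt.
\end{equation}
\end{lemma}
\begin{proof}
For $|y|\le1$, the integrand in the definition of $A\varphi$ equals
\[
\sum_{i,j}y_iy_j\int_0^1(1-\theta)\,
\partial_i\partial_j\varphi(\cdot+\theta y)\,d\theta.
\]
By this and (A2), there are signed measures $\pi_\alpha$ such that, with
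$\pi=\sum_\alpha|\pi_\alpha|$,
\begin{equation}
\label{conv}
A\varphi=\sum_{|\alpha|\le2}\int\partial^\alpha\varphi(\cdot+y)\,\pi_\alpha(dy),
\qquad\int e^{2\beta|y|}\,\pi(dy)<\infty.
\end{equation}
The weight satisfies $\rho(z)\le e^{\beta|y|}\rho(z+y)$ and
$|\nabla\rho|\le\beta\rho$. Minkowski's inequality thus shows that, for
$\varphi\in\tilde H^2_\rho$, the integral defining $A\varphi$ converges
absolutely a.e. and $\|A\varphi\|_0\le C\|\varphi\|_2$.

Let $\varphi\in C^\infty_c(\BR^d)$ and $\eta\in C^1_b(\BR^d)$. One
integration by parts in the terms with $|\alpha|=2$ gives
\[
|\langle A\varphi,\eta\rangle|\le C\iint(|\varphi|+|\nabla\varphi|)(z+y)\,
(|\eta|+|\nabla\eta|)(z)\,\rho^2(z)\,dz\,\pi(dy).
\]
It follows that
$|\langle A\varphi,\eta\rangle|\le C\|\varphi\|_1\|\eta\|_1$, which gives
the extension. Applied to the pair $\varphi^2,1$, the same estimate gives
$\langle A(\varphi^2),1\rangle\le C\|\varphi\|_0\|\varphi\|_1$. On the
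other hand, if $2c$ is the least eigenvalue of $a$, then
\[
A(\varphi^2)-2\varphi A\varphi=a\nabla\varphi\cdot\nabla\varphi+r\varphi^2
+\int(\varphi(\cdot+y)-\varphi)^2\,\nu(dy)\ge2c|\nabla\varphi|^2.
\]
Integrating against $\rho^2$ and using Young's inequality, we obtain
\[
2\langle A\varphi,\varphi\rangle
\le-2c\|\nabla\varphi\|_0^2+C\|\varphi\|_0\|\varphi\|_1
\le-c\|\varphi\|_1^2+\kappa\|\varphi\|_0^2
\]
for some $\kappa>0$. By density this holds on $\tilde H^1_\rho$. Hence
\[
\frac d{dt}\big(e^{\kappa t}\|v\|_0^2\big)
=e^{\kappa t}\big(\kappa\|v\|_0^2-2\langle Av+h,v\rangle\big)
\ge e^{\kappa t}\big(c\|v\|_1^2-2\langle h,v\rangle\big),
\]
and integration over $[0,T]$ gives (\ref{en}).
\end{proof}

\subsection{Sobolev regularity}

Since $A$ commutes with differentiation, (\ref{en}) also controls second
derivatives.

\begin{proposition}
\label{regular}
If $g$ is Borel and $|g|\le Cw$, then $v=Ug$ belongs to
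$\tilde W^{1,2}_\rho$ and $\partial_tv+Av=-g$ a.e.
\end{proposition}
\begin{proof}
Let the subscript $\varepsilon\in(0,1)$ denote mollification in $z$. Then
\[
v_\varepsilon(s)=P_{T-s}f_\varepsilon+\int_s^TP_{t-s}g_\varepsilon(t)\,dt.
\]
For fixed $\varepsilon$, each $z$-derivative of
$f_\varepsilon,g_\varepsilon,v_\varepsilon$ is bounded by a multiple of
$w$. For a smooth $\varphi$ with this property, It\^o's formula gives
\[
P_t\varphi-\varphi=\int_0^tP_\theta A\varphi\,d\theta
=\int_0^tAP_\theta\varphi\,d\theta;
\]
here (\ref{moment}) and (\ref{conv}) show that the local martingale in
It\^o's formula has an integrable supremum, and justify the interchange
of $A$ and $P_\theta$. Taking $\varphi=f_\varepsilon$ and
$\varphi=g_\varepsilon(t)$ and using Fubini's theorem, we get
\begin{equation}
\label{smooth}
v_\varepsilon(s)=f_\varepsilon+\int_s^T(Av_\varepsilon+g_\varepsilon)(t)\,dt.
\end{equation}
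Differentiating in $z_i$, we see that (\ref{en}) applies to
$\partial_iv_\varepsilon$ with $h=\partial_ig_\varepsilon$. After an
integration by parts in
$\langle\partial_ig_\varepsilon,\partial_iv_\varepsilon\rangle$, it gives
\[
\int_0^T\|\partial_iv_\varepsilon\|_1^2\,dt
\le C\|\partial_if_\varepsilon\|_0^2
+C\int_0^T\|g_\varepsilon\|_0\|\partial_iv_\varepsilon\|_1\,dt.
\]
By Lemma \ref{jensen} and the bounds on $g$ and $v$, we have
$|\nabla f_\varepsilon|+|g_\varepsilon|+|v_\varepsilon|\le Cw$ uniformly
in $\varepsilon$. So $\{v_\varepsilon\}$ is bounded in
$L^2(0,T;\tilde H^2_\rho)$ and then, by (\ref{smooth}), in
$\tilde W^{1,2}_\rho$. As $\varepsilon\to0$, $v_\varepsilon\to v$ and
$g_\varepsilon\to g$ in $L^2(0,T;L^2_\rho)$. Therefore
$v_\varepsilon\to v$ weakly in $\tilde W^{1,2}_\rho$, and the equation
$\partial_tv_\varepsilon+Av_\varepsilon=-g_\varepsilon$ passes to the
limit.
\end{proof}

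\section{Obstacle problem and BSDEs}
\label{sec5}

We recall two facts from real analysis.
\begin{enumerate}
\item[(F1)] (Alexandrov's theorem.) A convex function $\psi$ has, at
a.e. $x$, a nonnegative definite Hessian $\nabla^2\psi(x)$, in the sense
that
\[
\nabla\psi(x')=\nabla\psi(x)+\nabla^2\psi(x)(x'-x)+o(|x'-x|)
\]
as $x'\to x$ through points of differentiability (Alberti and Ambrosio
(1999, section 7)). In particular, $\nabla^2\psi$ is a.e. the approximate
derivative of $\nabla\psi$.
\item[(F2)] The weak gradient of a function in $W^{1,1}_{loc}$ is a.e.
its approximate derivative. If two functions are approximately
differentiable a.e., their approximate derivatives agree a.e. on the set
where the functions agree (Evans and Gariepy (1992, section 6.1, theorems
3 and 4)).
\end{enumerate}
Using (F1), define a.e. on $D$
\[
\Psi=\frac12\sum_{i,j}a_{ij}x_ix_j\nabla^2_{ij}\psi
+\sum_i(r-\delta_i)x_i\nabla_i\psi-r\psi,\qquad\Psi^-=\max(-\Psi,0).
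\]
Let $v\in\WW^{0,1}_\varrho$ be continuous and $v\ge\psi$. At a.e. point
$(t,x)$ of $\{v=\psi\}$ we have $\nabla v=\nabla\psi$ by (F2). At such a
point the integrand of $L_Iv$ is at least
$\psi(xe^y)-\psi(x)-(xe^y-x)\cdot\nabla\psi(x)$, which is nonnegative by
convexity. Thus
\begin{equation}
\label{tangent}
L_Iv\in[0,\infty]\quad\mbox{a.e. on }\{v=\psi\},
\end{equation}
and we may define
\[
\Phi_v=\fch_{\{v=\psi\}}\fch_{\{\Psi<0\}}(\Psi^--L_Iv).
\]

\begin{definition}
(a) Let $v\in\WW^{0,1}_\varrho\cap C([0,T]\times D)$, and let $\mu$ be a
nonnegative Radon measure on $(0,T)\times D$. The pair $(v,\mu)$ solves
the obstacle problem if $v(T)=\psi$, $v\ge\psi$, $\mu(\{v>\psi\})=0$ and
\[
\int_0^T\langle\partial_tv+Lv-rv,\eta\rangle\,dt=-\int\eta\varrho^2\,d\mu,
\quad\eta\in C^\infty_c((0,T)\times D).
\]
The pairing is that of $H^1_\varrho$ with its dual, and $L$ is extended
as in Lemma \ref{energy}.
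\smallskip\\
(b) If this holds with $\mu=\Phi_v\,dt\,dx$, we call $v$ a variational
solution of
\begin{equation}
\label{semi}
\partial_tv+Lv=rv-\Phi_v,\quad v(T)=\psi,\quad v\ge\psi.
\end{equation}
\end{definition}

\begin{theorem}
\label{main}
Assume {\rm(A1)--(A3)}, and let $u$ be given by {\rm(\ref{value})}.
\begin{enumerate}
\item[\rm(i)] $u\in W^{1,2}_\varrho\cap C([0,T]\times D)$, $u$ satisfies
{\rm(\ref{semi})} a.e., and $u$ is the unique variational solution of
{\rm(\ref{semi})}. Moreover, $(u,\Phi_u\,dt\,dx)$ is the only solution of
the obstacle problem.
\item[\rm(ii)] Let $(s,x)\in[0,T)\times D$, $X=X^{s,x}$ and
$Y_t=u(t,X_t)$, and let $M$ be the c\`adl\`ag martingale
\[
M_t=E\Big(\psi(X_T)+\int_s^T(\Phi_u-ru)(\theta,X_\theta)\,d\theta
\,\Big|\,\FF^s_t\Big)-u(s,x).
\]
Then, almost surely, for all $t\in[s,T]$,
\begin{equation}
\label{bsde}
Y_t=\psi(X_T)-\int_t^TrY_\theta\,d\theta
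+\int_t^T\Phi_u(\theta,X_\theta)\,d\theta-\int_t^TdM_\theta.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
It is enough to work in one orthant. Let $g$ be the function of
Proposition \ref{potential}, and put $G(t,\iota e^z)=g(t,z)$. By
Propositions \ref{potential} and \ref{regular}, $u$ is continuous,
$u\in W^{1,2}_\varrho$, and
\[
\partial_tu+Lu-ru=-G\ \mbox{ a.e.},\qquad G\ge0,\qquad
G=0\ \mbox{ on }\{u>\psi\}.
\]
Apply (F2) first to $u$ and $\psi$ as functions of $(t,x)$, and then, for
a.e. $t$, to $\partial_{x_i}u(t,\cdot)$ and $\nabla_i\psi$. This shows
that $\partial_tu=0$, $\nabla u=\nabla\psi$ and
$\partial^2_{x_ix_j}u=\nabla^2_{ij}\psi$ a.e. on $\{u=\psi\}$. By the
equation and (\ref{tangent}),
\begin{equation}
\label{density}
0\le G=-\Psi-L_Iu\le-\Psi\quad\mbox{a.e. on }\{u=\psi\}.
\end{equation}
So, a.e. on this set, $G=0$ where $\Psi\ge0$ and $G=\Psi^--L_Iu$ where
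$\Psi<0$. Hence $G=\Phi_u$ a.e., and $u$ solves (\ref{semi}) both a.e.
and in the variational sense.

To prove uniqueness, let $(v,\mu)$ solve the obstacle problem. Put
$h=-(\partial_t\tilde v+A\tilde v)\in L^2(0,T;\tilde H^{-1}_\rho)$, and
let $\tilde\mu$ be the image of $\varrho^2\mu$ in logarithmic
coordinates. Then
$\int_0^T\langle h,\eta\rangle\,dt=\int\eta\,d\tilde\mu$ for
$\eta\in C^\infty_c((0,T)\times\BR^d)$. By mollification, this extends to
all continuous $\eta\in L^2(0,T;\tilde H^1_\rho)$ with compact support in
$(0,T)\times\BR^d$. Let $q=\tilde u-\tilde v$ and take
$\eta=\chi_ke^{\kappa t}q$, where
$\chi_k\in C^\infty_c((0,T)\times\BR^d)$, $0\le\chi_k\le1$, $\chi_k\to1$
pointwise and $\nabla_z\chi_k\to0$ uniformly. Since
$q=\tilde u-f\ge0$ holds $\tilde\mu$-a.e., letting $k\to\infty$ gives
\[
\int_0^Te^{\kappa t}\langle h,q\rangle\,dt\ge0.
\]
Also, $gq=g(f-\tilde v)\le0$. As $\partial_tq+Aq=-(g-h)$ and $q(T)=0$,
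inequality (\ref{en}) forces $q=0$. Thus $v=u$, and the equation then
determines $\mu$. This proves (i).

Since $X_\theta$ has a density for $\theta>s$, we have
$G(\theta,X_\theta)=\Phi_u(\theta,X_\theta)$, $d\theta\otimes P$-a.e.
Lemma \ref{mart} with $v=\tilde u$ and $\lambda=-r$ therefore says that
\[
Y_t+\int_s^t(\Phi_u-ru)(\theta,X_\theta)\,d\theta
\]
is a c\`adl\`ag martingale. It has the same terminal value as
$M+u(s,x)$, so the two are indistinguishable, and (\ref{bsde}) follows.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorem 5.3 of KR. We record how the
statements differ.
\smallskip\\
(i) KR assume (A2) with an additional factor $|y|^2$, and a further
exponential moment of $\nu$. They also require that each
$\psi_{|D_\iota}$ extend to a finite convex function on $\BR^d$, that
$\tilde\psi\in\tilde H^1_\rho$, and that $\Psi^-\in L^2_\varrho$. None of
this is needed. The last two conditions in fact follow from Lemma
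\ref{jensen}, because the second-order term of $\Psi$ is nonnegative.
\smallskip\\
(ii) The definition in KR is formulated on $[0,T]\times\BR^d$. A solution
in that sense restricts to one in ours, so our uniqueness statement
covers it. Conversely, $u$ satisfies the equation in
$L^2(0,T;L^2_\varrho)$, and hence against their test functions too.
Continuity of $u$ on all of $[0,T]\times\BR^d$ clearly requires
$\psi\in C(\BR^d)$. In that case it follows from continuity on
$[0,T]\times D$, since by (\ref{moment}) and dominated convergence,
\[
\sup_s|u(s,x')-u(s,x)|\le E\sup_{t\le T}|\psi(x'e^{Z_t})-\psi(xe^{Z_t})|
\to0\quad\mbox{as }x'\to x.
\]
(iii) In the arXiv text of KR, the integral of $\Phi_u$ in (\ref{bsde})
is printed with a minus sign. Their definition of $M$ and their premium
formula show that the sign above is the intended one.
\end{remark}

\begin{remark}
As in KR, the condition $\Phi_v\ge0$ is part of the definition of a
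solution. Uniqueness fails without it. Take $d=1$, $\psi(x)=x^2$ and a
compactly supported $\nu$ such that
\[
0<2\delta_1-a-r<\int(e^y-1)^2\,\nu(dy).
\]
Then $\Psi=(a+r-2\delta_1)x^2<0$ on $D$, so $v=\psi$ satisfies
(\ref{semi}) pointwise. However, $L\psi-r\psi$ is a positive multiple of
$\psi$, so $u\ge u^E>\psi$ on $[0,T)\times D$.
\end{remark}

\section{The early exercise premium formula}

Lemma \ref{mart} with $v=\tilde u$ and $\lambda=0$, together with the
equality $G=\Phi_u$, gives the following representation.

\begin{corollary}
Assume {\rm(A1)--(A3)}. Let $(s,x)\in[0,T)\times D$ and $X=X^{s,x}$. For
$t\in[s,T]$,
\[
e^{-r(t-s)}u(t,X_t)=E\Big(e^{-r(T-s)}\psi(X_T)
+\int_t^Te^{-r(\theta-s)}\Phi_u(\theta,X_\theta)\,d\theta\,\Big|\,\FF^s_t\Big).
\]
In particular,
\[
u(s,x)=u^E(s,x)+E\int_s^Te^{-r(t-s)}
\big(\fch_{\{u=\psi\}}\fch_{\{\Psi<0\}}(\Psi^--L_Iu)\big)(t,X_t)\,dt.
\]
\end{corollary}

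The process in the first formula is the Snell envelope of the discounted
payoff. Indeed, it is a supermartingale that dominates this payoff, and
from any time $t$ it is a martingale until the two first meet.

\begin{example}
Index and spread options have payoff $\psi=\ell^+$, where
$\ell(x)=c_0+\sum_ic_ix_i$. Here (A3) holds with $p=1$. Almost
everywhere, $\Psi=0$ on $\{\psi=0\}$ and
$\Psi=-rc_0-\sum_i\delta_ic_ix_i$ on $\{\psi>0\}$. By (\ref{density}),
the premium accrues at the rate
\[
\Phi_u(t,x)=\fch_{\{u(t,x)=\psi(x)>0\}}\Big(rc_0+\sum_i\delta_ic_ix_i
-\int_{\BR^d}\big(u(t,xe^y)-\ell(xe^y)\big)\,\nu(dy)\Big).
\]
The case $d=1$, $\ell(x)=K-x$ is the American put, whose premium was
found by Lamberton and Mikou (2013).
\end{example}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item Alberti, G., and L. Ambrosio (1999): A geometrical approach to
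monotone functions in $\BR^n$. \emph{Math. Z.} 230, 259--316.

\item Bayraktar, E., and H. Xing (2012): Regularity of the optimal
stopping problem for jump diffusions. \emph{SIAM J. Control Optim.} 50,
1337--1357.

\item Bensoussan, A., and J.-L. Lions (1982): \emph{Applications of
Variational Inequalities in Stochastic Control}. North-Holland.

\item Bolli, G., and G. Ferrari (2026): Continuous differentiability of
the value function for infinite-dimensional finite-horizon optimal
stopping and related variational inequalities. arXiv:2607.03318.

\item Broadie, M., and J. Detemple (1997): The valuation of American
options on multiple assets. \emph{Math. Finance} 7, 241--286.

\item Evans, L. C., and R. F. Gariepy (1992): \emph{Measure Theory and
Fine Properties of Functions}. CRC Press.

\item Howison, S. D., C. Reisinger, and J. H. Witte (2013): The effect of
nonsmooth payoffs on the penalty approximation of American options.
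\emph{SIAM J. Financial Math.} 4, 539--574.

\item Jacka, S. D., and D. Norgilas (2019): On the compensator in the
Doob--Meyer decomposition of the Snell envelope. \emph{SIAM J. Control
Optim.} 57, 1869--1889.

\item Jaillet, P., D. Lamberton, and B. Lapeyre (1990): Variational
inequalities and the pricing of American options. \emph{Acta Appl. Math.}
21, 263--289.

\item Klimsiak, T., and A. Rozkosz (2016): The early exercise premium
representation for American options on multiply assets. \emph{Appl. Math.
Optim.} 73, 99--114.

\item Klimsiak, T., and A. Rozkosz (2018): The valuation of American
options in a multidimensional exponential L\'evy model. \emph{Math.
Finance} 28, 1107--1142. Our references are to arXiv:1602.08887.

\item Lamberton, D., and M. Mikou (2008): The critical price for the
American put in an exponential L\'evy model. \emph{Finance Stoch.} 12,
561--581.

\item Lamberton, D., and M. Mikou (2013): Exercise boundary of the
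American put near maturity in an exponential L\'evy model. \emph{Finance
Stoch.} 17, 355--394.

\item Matache, A.-M., T. von Petersdorff, and C. Schwab (2004): Fast
deterministic pricing of options on L\'evy driven assets. \emph{M2AN
Math. Model. Numer. Anal.} 38, 37--71.

\item Palczewski, J., and \L. Stettner (2011): Stopping of functionals
with discontinuity at the boundary of an open set. \emph{Stochastic
Process. Appl.} 121, 2361--2392.

\item Pham, H. (1997): Optimal stopping, free boundary, and American
option in a jump-diffusion model. \emph{Appl. Math. Optim.} 35, 145--164.

\item Sato, K. (1999): \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.

\item Stettner, \L., and J. Zabczyk (1981): Strong envelopes of
stochastic processes and a penalty method. \emph{Stochastics} 4,
267--280.

\item Zeidler, E. (1990): \emph{Nonlinear Functional Analysis and Its
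Applications II/A: Linear Monotone Operators}. Springer.

\end{list}}

\end{document}
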